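\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Orientation and nonlocal geometric rigidity:\\ sharp exponents and kernel-independent constants}
\author{Claude}
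\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $0<s<1$ and $1\le p<\infty$ for which the fractional geometric rigidity estimate holds with the well $\SO(n)$ on the closure of the orientation preserving deformations. It holds if and only if $sp>n-1$, or $sp=n-1$ and $p\le n$. This answers a question of Harutyunyan and Mikayelyan. For injective deformations and $n\ge3$ the exact condition is $sp>\lfloor n/2\rfloor$. For all other exponents the constraint disappears in the closure: smooth maps with positive Jacobian, respectively orientation preserving diffeomorphisms, are dense in $W^{s,p}$. Above the two thresholds we prove the estimate with a constant that does not depend on the kernel. It is therefore uniform for vanishing horizon and for $s\to1$, and its local limit is the estimate of Friesecke, James, and M\"uller.
\end{abstract}

\section{Introduction}
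\label{sec:1}

Rigidity estimates turn a bound on the elastic energy into a bound on the distance from the deformation to one rigid motion. The model result is the Geometric Rigidity Estimate (GRE) of Friesecke, James, and M\"uller.

\begin{theorem}[{\cite[Theorem~3.1]{FJM}; see \cite{CS} for $p\ne2$}]
\label{Thm:FJM}
Suppose $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain and $1<p<\infty$. Then every $u\in W^{1,p}(\Omega,\R^n)$ satisfies
\begin{equation}
\label{1.1}
\min_{R\in\SO(n)}\|\nabla u-R\|_{L^p(\Omega)}^p\le C(n,p,\Omega)\int_\Omega\dist^p(\nabla u,\SO(n))\,dx.
\end{equation}
\end{theorem}

In bond-based peridynamics \cite{Silling} the energy depends on the deformation only through the elongations
$$
\omega(u)(x,y)=|u(x)-u(y)|-|x-y|.
$$
For $0<s<1$ and $1\le p<\infty$, the two sides of \eqref{1.1} are then replaced by
$$
[u]_{W^{s,p}(\Omega)}^p=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dxdy,
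\qquad
E_{s,p}(u,\Omega)=\int_\Omega\int_\Omega\frac{|\omega(u)(x,y)|^p}{|x-y|^{n+sp}}\,dxdy.
$$
Scott \cite{Scott} (in Lipschitz domains) and Harutyunyan and Mikayelyan \cite{HM} (in uniform domains, using \cite{Har}) recently proved that
\begin{equation}
\label{1.2}
\min_{R\in\Orth(n)}[u-Rx]_{W^{s,p}(\Omega)}^p\le C\,E_{s,p}(u,\Omega),
\end{equation}
together with versions for other radial kernels. For the linear counterpart, the fractional Korn inequality, see \cite{ADDLO,MS} and the references there.

Two features of \eqref{1.1} are missing from \eqref{1.2}. First, the well is $\Orth(n)$, because bond lengths do not detect reflections. Second, the constant blows up in the local limit, that is, as $s\to1$ or as the interaction horizon shrinks, because folding the body along a hyperplane costs only a surface energy. The linear theory does have a local limit \cite{MS}, while the nonlinear theory does not; see the discussion in \cite{Scott}, and also \cite{BCM}. Both defects come from deformations that reverse orientation. Harutyunyan and Mikayelyan \cite[Remark~3.2]{HM} asked whether
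\begin{equation}
\label{1.3}
\min_{R\in\SO(n)}[u-Rx]_{W^{s,p}(\Omega)}^p\le C\,E_{s,p}(u,\Omega)
\end{equation}
holds on the $W^{s,p}$-closure of the smooth maps with positive Jacobian. They observed that it fails for $sp<1$ and holds for $(s,p)=(\frac{n-1}n,n)$.

In this paper we answer that question for all exponents, and we do the same for the smaller class of injective deformations. In both cases there is a dichotomy: either \eqref{1.3} holds on the closure of the class, or this closure is the whole of $W^{s,p}$. We also show that above the threshold the constraint removes the second defect, so that one constant serves all sufficiently singular kernels. The case $n=3$, $p=2$ illustrates the results. Smooth maps with positive Jacobian are dense in $W^{s,2}$ for every $s<1$, so that \eqref{1.3} never holds for them. Orientation preserving diffeomorphisms are dense exactly when $s\le\frac12$. For $s>\frac12$ they satisfy \eqref{1.3}, uniformly in the horizon and uniformly as $s\to1$.

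The number $\lfloor n/2\rfloor$ is known from the theory of $W^{1,p}$ homeomorphisms. Hencl and Mal\'y \cite{HeMa} used linking numbers to prove that their Jacobians do not change sign if $p>\lfloor n/2\rfloor$, and Hencl and Onninen \cite{HO} treated weak limits. Counterexamples for $p<\lfloor n/2\rfloor$ were given in \cite{HV,CHT}; see also \cite{GH}. We borrow the linking argument from \cite{HeMa}, and from \cite{HV,CHT} the idea of moving a low dimensional set along parallel lines that meet it only once. Density of diffeomorphisms in $L^p$ is due to Brenier and Gangbo \cite{BG}. In fractional spaces, the distributional Jacobian was studied by Brezis and Nguyen \cite{BN}, whose estimate we use. Its positivity, the Ciarlet--Ne\v cas condition, and the (INV) condition are the subject of \cite{LS,HMM,HLMZ}.

Most of the work lies in the two density theorems, especially on the critical lines $sp=n-1$ and $sp=\lfloor n/2\rfloor$. For the first we combine an immersion of the punctured torus, familiar from Kirby's torus trick \cite{Kirby}, with cavitation \cite{Ball}. Each cavity is connected to the boundary by a string of bubbles, in the spirit of the dipoles of \cite{BCL,CDL}. With cavities at spacing $\eps$ this costs $\eps^{p-n}$, which explains the endpoint $p=n$. For the second we retract the body onto a skeleton, as in the approximation of manifold valued maps \cite{BM}, and then change one coordinate at a time. In even dimensions the projected skeleton has double curves. We resolve them by a zigzag of period $\delta$ at the cost $\delta^{p-2}$.

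\section{Problem setting and the main results}
\label{sec:2}

Throughout, $n\ge2$, $0<s<1$, $1\le p<\infty$, and $\Omega\subset\R^n$ is a bounded uniform domain in the sense of \cite[Definition~2.1]{HM}. Bounded Lipschitz domains are uniform. A \emph{diffeomorphism} always means an orientation preserving $C^\infty$ diffeomorphism of $\R^n$ onto itself.

\begin{definition}[Oriented deformations]
We denote by $W^{s,p}_+(\Omega)$ the closure in $W^{s,p}(\Omega,\R^n)$ of the set
$$
\{u\in C^\infty(\Omega,\R^n)\cap W^{s,p}(\Omega,\R^n)\ :\ \det\nabla u>0\text{ in }\Omega\},
$$
and by $W^{s,p}_{\inj}(\Omega)$ the closure of the injective maps in this set. The symbol $W^{s,p}_*(\Omega)$ stands for either class, and we put
$$
m=n-1\quad\text{for }W^{s,p}_+,\qquad\qquad m=\lfloor n/2\rfloor\quad\text{for }W^{s,p}_{\inj}.
$$
\end{definition}

\begin{definition}[Rigid exponents]
The pair $(s,p)$ is called \emph{rigid} for the class if
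\begin{equation}
\label{2.1}
sp>m,\qquad\text{or}\qquad sp=m\ \text{ and }\ p\le 2m+2-n.
\end{equation}
\end{definition}

For $W^{s,p}_+$ the last inequality reads $p\le n$. For $W^{s,p}_{\inj}$ the second alternative can occur only if $n=2$, since $p>sp$, and it then reads $sp=1$, $p\le2$.

Our first theorem settles the validity of \eqref{1.3}.

\begin{theorem}[Oriented nonlocal GRE]
\label{Thm:GRE}
The estimate \eqref{1.3} holds for all $u\in W^{s,p}_*(\Omega)$, with a constant $C=C(n,s,p,\Omega)$, if and only if $(s,p)$ is rigid for the class.
\end{theorem}

The second theorem is the version that survives in the local limit.

\begin{theorem}[Kernel-independent GRE]
\label{Thm:uniform}
Let $\Omega$ be a bounded Lipschitz domain, and let $s_0\in(0,1)$ satisfy $s_0p>m$. There is a constant $C=C(n,p,s_0,\Omega)$ with the following property. For every $u\in W^{s_0,p}_*(\Omega)$ there is $R\in\SO(n)$ such that
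\begin{equation}
\label{2.2}
\int_\Omega\int_\Omega\rho(|x-y|)\,|u(x)-u(y)-R(x-y)|^p\,dxdy\le C\int_\Omega\int_\Omega\rho(|x-y|)\,|\omega(u)|^p\,dxdy
\end{equation}
for all kernels $\rho\colon(0,\infty)\to[0,\infty)$ for which $t^{n+s_0p}\rho(t)$ is nonincreasing.
\end{theorem}

In particular, the same $C$ and $R$ serve $\rho(t)=t^{-n-sp}\chi_{(0,\delta)}(t)$ for all $s\in[s_0,1)$ and all horizons $0<\delta\le\infty$. Remarks~\ref{Rem:limit} and \ref{Rem:sharp} discuss the local limit and the sharpness of the threshold.

We will use the $\Orth(n)$ estimate in the following form.

\begin{theorem}[{\cite[Theorem~2.2]{HM}; \cite[Theorem~2.1]{Scott} for Lipschitz domains}]
\label{Thm:HM}
The estimate \eqref{1.2} holds for all $u\in W^{s,p}(\Omega,\R^n)$ with a constant $C=C(n,s,p,\Omega)$.
\end{theorem}

This reduces Theorem~\ref{Thm:GRE} to deciding whether a reflection belongs to $W^{s,p}_*(\Omega)$. The next three theorems give the answer.

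\begin{theorem}[Stability of orientation]
\label{Thm:stable}
If $(s,p)$ is rigid for the class and $L\in\Orth(n)\setminus\SO(n)$, then the map $x\mapsto Lx$ does not belong to $W^{s,p}_*(\Omega)$.
\end{theorem}

\begin{theorem}[Density of maps with positive Jacobian]
\label{Thm:plus}
If $sp<n-1$, or if $sp=n-1$ and $p>n$, then $W^{s,p}_+(\Omega)=W^{s,p}(\Omega,\R^n)$.
\end{theorem}

\begin{theorem}[Density of diffeomorphisms]
\label{Thm:inj}
Let $sp\le\lfloor n/2\rfloor$. If $n=2$ and $sp=1$, assume also that $p>2$. Then the restrictions of diffeomorphisms are dense in $W^{s,p}(\Omega,\R^n)$. In particular, $W^{s,p}_{\inj}(\Omega)=W^{s,p}(\Omega,\R^n)$.
\end{theorem}

\section{Proof of the rigidity estimates}
\label{sec:3}

We begin with a lemma on compositions, which is used throughout the paper. It depends on the assumption $s<1$.

\begin{lemma}
\label{Lem:comp}
Let $T_j,T$ be $\Lambda$-Lipschitz maps on a common subset of a Euclidean space, with $T_j\to T$ pointwise. Let $U$ be bounded, let $u_j,u\in W^{s,p}(U)$ take values in that subset, and let $u_j\to u$ in $L^p(U)$. Then $T_j\circ u_j\to T\circ u$ in $L^p(U)$, and
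$$
\limsup_j\,[T_j\circ u_j-T\circ u]_{W^{s,p}(U)}\le\Lambda\limsup_j\,[u_j-u]_{W^{s,p}(U)}.
$$
\end{lemma}

\begin{proof}
Put $f_j=T_j\circ u_j-T\circ u$. We have $|f_j|\le\Lambda|u_j-u|+|T_j\circ u-T\circ u|$, so $f_j\to0$ in $L^p$ by dominated convergence. Write $\Delta f=|f(x)-f(y)|\,|x-y|^{-s-n/p}$. Then $\Delta f_j\le\Lambda\Delta(u_j-u)+2\Lambda\Delta u$, and hence
$$
\Delta f_j\le\Lambda\Delta(u_j-u)+\min(\Delta f_j,2\Lambda\Delta u).
$$
The last term tends to zero in measure and is dominated in $L^p(U\times U)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:stable}}

\begin{proof}
Suppose that smooth maps $u_j$ with positive Jacobian converge to $Lx$ in $W^{s,p}(\Omega)$. Fix an open ball $B$ with $\overline B\subset\Omega$, and extend $u_j-Lx$ from $B$ to maps $f_j\to0$ in $W^{s,p}(\R^n)$. For a round sphere $S\subset B$ of dimension $1\le l<sp$, Fubini's theorem gives
$$
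\int_{\R^n}[f_j]^p_{W^{s,p}(S+a)}\,da\le C\int_0^\infty\sup_{|h|\le t}\|f_j(\cdot+h)-f_j\|_{L^p}^p\frac{dt}{t^{1+sp}}\le C\|f_j\|^p_{W^{s,p}(\R^n)},
$$
and similarly for the $L^p$ norms. Since $l<sp$, the space $W^{s,p}(S)$ embeds in $C(S)$. Thus, along a subsequence, $u_j\to Lx$ uniformly on $S+a$ for almost every small $a$.

\medskip
\noindent\textbf{Case 1: $sp>n-1$.} There is a ball $B'\subset B$, with center $x_0$, on whose boundary the convergence is uniform. Then $\deg(u_j,B',Lx_0)=-1$ for large $j$. This is impossible for a map with positive Jacobian.

\medskip
\noindent\textbf{Case 2: $sp=n-1$ and $p\le n$.} Let $T\colon\R^n\to\R^n$ be a bounded, smooth, Lipschitz radial map with positive Jacobian that equals the identity on $L(B)$. By Lemma~\ref{Lem:comp}, $v_j=T\circ u_j\to Lx$ in $W^{s,p}(B)$. The spaces $W^{s,p}(B)$ and $Y=W^{\frac{n-1}n,n}(B)$ have the same kernel $|x-y|^{1-2n}$. As the $v_j$ are uniformly bounded and $p\le n$, we get $v_j\to Lx$ in $Y$. Brezis and Nguyen \cite{BN} proved that
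$$
\Bigl|\int_B(\det\nabla f-\det\nabla g)\psi\,dx\Bigr|\le C\|f-g\|_Y\bigl(\|f\|_Y^{n-1}+\|g\|_Y^{n-1}\bigr)\|\nabla\psi\|_{L^\infty}
$$
for $f,g\in C^1(\overline B,\R^n)$ and $\psi\in C^1_c(B)$. Hence $\int\psi\det\nabla v_j\to-\int\psi$. This is a contradiction for $\psi\ge0$, $\psi\not\equiv0$.

\medskip
\noindent\textbf{Case 3: $n\ge3$, $sp>k=\lfloor n/2\rfloor$, and the $u_j$ are injective.} We argue as in \cite{HeMa}. Choose disjoint oriented spheres $S_1,S_2\subset B$ of dimensions $k$ and $n-1-k\le k$, such that $S_2$ crosses the flat disc bounded by $S_1$ exactly once, transversally. After a small common translation, the convergence is uniform on both. The linking number of $S_1$ and $S_2$ is the sign of the crossing. Each $u_j$ is an orientation preserving embedding, so it preserves this number, whereas $L$ reverses it. This contradicts the stability of the linking number under uniform convergence.

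\medskip
The three cases cover \eqref{2.1} for both classes.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:GRE}}

\begin{proof}
Fix $L\in\Orth(n)\setminus\SO(n)$, and write $[\,\cdot\,]$ for the seminorm of $W^{s,p}(\Omega)$. Let $(s,p)$ be rigid. The class $W^{s,p}_*(\Omega)$ is closed, and it is invariant under composition on the left with proper rigid motions. By Jensen's inequality, $\|f-\fint_\Omega f\|_{L^p}\le C[f]$. Hence Theorem~\ref{Thm:stable} gives
$$
c_0=\inf\{[u-Lx]\ :\ u\in W^{s,p}_*(\Omega)\}>0.
$$
Given $u\in W^{s,p}_*(\Omega)$, let $R\in\Orth(n)$ be the minimizer in \eqref{1.2}. If $\det R=1$, we are done. Otherwise $LR^{-1}u\in W^{s,p}_*(\Omega)$, so that $[u-Rx]\ge c_0$ and
$$
[u-x]\le[u-Rx]+2[x]\le\bigl(1+2[x]/c_0\bigr)[u-Rx].
$$
Thus \eqref{1.3} holds with the identity matrix.

If $(s,p)$ is not rigid, then $Lx\in W^{s,p}_*(\Omega)$ by Theorem~\ref{Thm:plus} or \ref{Thm:inj}, which are proved independently in Section~\ref{sec:4}. For this map the right side of \eqref{1.3} vanishes and the left side does not.
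\end{proof}

\subsection{Proof of Theorem~\ref{Thm:uniform}}

\begin{proof}
At each length scale we approximate $u$ locally by proper rigid motions, glue them together, and apply \eqref{1.1}. No errors are passed from one scale to the next. Fix $\sigma<s_0$ with $\sigma p>m$, and note that $p>1$. All constants depend only on $n,p,s_0,\Omega$.

\medskip
\noindent\textbf{Step 1. Local approximation.} Let $Q\subset\Omega$ be a cube of side $\ell$. Then $u\in W^{\sigma,p}_*(Q)$. Both the class and the inequality \eqref{1.3} are invariant under the rescaling $u\mapsto\ell^{-1}u(x_0+\ell\,\cdot)$. Theorem~\ref{Thm:GRE} on the unit cube and Jensen's inequality therefore give a proper rigid motion $r_Q$ with
\begin{equation}
\label{3.1}
\int_Q|u-r_Q|^p\,dx\le C\ell^{\sigma p}E_{\sigma,p}(u,Q).
\end{equation}
To reach the boundary of $\Omega$ we use a variant of \cite[(3.24)]{HM}. If $|x-y|\le A\ell$ for all $y\in Q$, then
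\begin{equation}
\label{3.2}
|z-x|\le C(n,A)\fint_Q\bigl||z-y|-|x-y|\bigr|\,dy\qquad\text{for all }z\in\R^n.
\end{equation}
Indeed, if $|z-x|\ge4A\ell$, the integrand is at least $|z-x|/2$. Otherwise it is at least $\bigl||z-y|^2-|x-y|^2\bigr|/(6A\ell)$. The function $|z-y|^2-|x-y|^2$ is affine in $y$ with gradient $2(x-z)$, so its modulus has mean at least $c\ell|z-x|$ on $Q$.

Taking $z=r_Q^{-1}(u(x))$ in \eqref{3.2}, we obtain for such $x\in\Omega$
\begin{equation}
\label{3.3}
|u(x)-r_Q(x)|\le C(n,A)\fint_Q\bigl(|\omega(u)(x,y)|+|u(y)-r_Q(y)|\bigr)\,dy.
\end{equation}

\medskip
\noindent\textbf{Step 2. Gluing.} Fix $0<t\le\diam\Omega$, and set
$$
e(t)=t^{(\sigma-1)p}\iint_{\{x,y\in\Omega,\ |x-y|<6t\}}\frac{|\omega(u)|^p}{|x-y|^{n+\sigma p}}\,dxdy.
$$
Let $\{z_i\}$ be a maximal $t$-separated subset of $\Omega$. The sets $\Omega_i=\Omega\cap B(z_i,3t)$ have bounded overlap. Since $\Omega$ is Lipschitz, every set $\Omega\cap B(x,t)$ with $x\in\Omega$ contains a cube of side $ct$. By \eqref{3.1} and \eqref{3.3}, there are proper rigid motions $r_i=R_ix+b_i$ such that
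$$
\alpha_i:=\int_{\Omega_i}|u-r_i|^p\,dx\le Ct^{\sigma p}E_{\sigma,p}(u,\Omega_i),
\qquad\text{and hence}\qquad\sum_i\alpha_i\le Ct^pe(t).
$$
Take a partition of unity $\{\varphi_i\}$ on $\Omega$ subordinate to the balls $B(z_i,2t)$, with $|\nabla\varphi_i|\le C/t$, and put $v=\sum_i\varphi_ir_i$. If $x\in\Omega\cap B(z_i,2t)\cap B(z_j,2t)$, then $\Omega\cap B(x,t)\subset\Omega_i\cap\Omega_j$. Comparing $r_i$ and $r_j$ on a cube in this set gives $t^{n+p}|R_i-R_j|^p\le C(\alpha_i+\alpha_j)$. On $\Omega\cap B(z_i,2t)$ we have
$$
\nabla v-R_i=\sum_j\varphi_j(R_j-R_i)+\sum_j(r_j-u)\otimes\nabla\varphi_j.
$$
Consequently,
\begin{equation}
\label{3.4}
\|u-v\|_{L^p(\Omega)}^p\le Ct^pe(t),\qquad\int_\Omega\dist^p(\nabla v,\SO(n))\,dx\le Ce(t).
\end{equation}
By Theorem~\ref{Thm:FJM} and Poincar\'e's inequality, there is a proper rigid motion $r^t$ with $\|v-r^t\|^p_{W^{1,p}(\Omega)}\le Ce(t)$.

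Now let $r=Rx+b$ be a proper rigid motion closest to $u$ in $L^p(\Omega)$. It does not depend on $t$, and $\|r-r^t\|_{L^p}^p\le2^p\|u-r^t\|^p_{L^p}\le Ce(t)$. All norms on the space of affine maps are equivalent, so
\begin{equation}
\label{3.5}
\|v-r\|^p_{W^{1,p}(\Omega)}\le Ce(t).
\end{equation}

\medskip
\noindent\textbf{Step 3. Integration over the scales.} Let $0<|h|\le\diam\Omega$, and take $t=|h|/6$. Write $u-r=(u-v)+(v-r)$, and extend $v-r$ to $W^{1,p}(\R^n)$. From \eqref{3.4} and \eqref{3.5} we get
$$
\int_{\Omega\cap(\Omega-h)}|u(x+h)-u(x)-Rh|^p\,dx\le Ct^pe(t)\le C|h|^{\sigma p}\iint_{\{|x-y|<|h|\}}\frac{|\omega(u)|^p}{|x-y|^{n+\sigma p}}\,dxdy.
$$
Multiply by $\rho(|h|)$ and integrate in $h$. The monotonicity of $t^{n+s_0p}\rho(t)$ gives
$$
\int_{\{|h|>a\}}\rho(|h|)|h|^{\sigma p}\,dh\le Ca^{n+s_0p}\rho(a)\int_a^\infty t^{(\sigma-s_0)p-1}\,dt\le Ca^{n+\sigma p}\rho(a).
$$
Using this with $a=|x-y|$ yields \eqref{2.2}.
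\end{proof}

\begin{remark}
\label{Rem:limit}
Let $\rho_j$ be kernels as in Theorem~\ref{Thm:uniform} such that $|h|^p\rho_j(|h|)\,dh$ are probability measures concentrating at the origin. Suppose $u_j\in W^{s_0,p}_*(\Omega)$ have bounded energies and converge to $u$ in $L^p$. Then \eqref{2.2} and the lower semicontinuity theorem of \cite{BBM,Ponce} show that $u\in W^{1,p}(\Omega)$ and
$$
\min_{R\in\SO(n)}\|\nabla u-R\|_{L^p(\Omega)}^p\le C\liminf_j\int_\Omega\int_\Omega\rho_j(|x-y|)\,|\omega(u_j)|^p\,dxdy.
$$
Thus only proper rigid motions have zero energy in the limit. If $u_j=u\in C^1(\overline\Omega)$, the energies converge to $\int_\Omega\fint_{\mathbb S^{n-1}}\bigl||\nabla u\,\theta|-1\bigr|^pd\theta dx\le\int_\Omega\dist^p(\nabla u,\SO(n))\,dx$, and we recover \eqref{1.1} for $u$. This shows consistency. It is not a new proof of \eqref{1.1}, which was used in Step~2.
\end{remark}

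\section{Proof of the density theorems}
\label{sec:4}

A bounded uniform domain satisfies $|\Omega\cap B(x,t)|\ge ct^n$ for $x\in\Omega$ and $t\le1$, so it is a $W^{s,p}$ extension domain \cite{Zhou}. Hence in both theorems it suffices to approximate a map $v\in C_c^\infty(\R^n,\R^n)$ on a closed cube $K$. We write $x=(x',x_n)$, and we use four elementary facts.

\begin{itemize}
\item[(F1)] If at each point at most one of the functions $f_i$ is nonzero, then $[\sum_if_i]^p\le2^{p-1}\sum_i[f_i]^p$. Indeed, each pair of points involves at most two of the functions.

\item[(F2)] If $f$ depends on only $l$ of the variables, then $[f]_{W^{s,p}(K)}\le C[f]_{W^{s,p}(\R^l)}$. When $sp=l$, the latter seminorm is invariant under dilations.

\item[(F3)] Let $d\ge0$ be $1$-Lipschitz on $\R^l$. Let $f$ be locally Lipschitz on $\{d>0\}$, with $|f|\le A$ and $|\nabla f|\le A/d$. Separating the cases $|x-y|<d(x)/2$ and $|x-y|\ge d(x)/2$ gives $|f(x)-f(y)|\le4A\min(1,|x-y|/d(x))$. Hence, for measurable $U\subset\R^l$,
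$$
\int_U\int_{\R^l}\frac{|f(x)-f(y)|^p}{|x-y|^{l+sp}}\,dydx\le CA^p\int_Ud^{-sp}\,dx.
$$

\item[(F4)] For $M\ge1$ let $\zeta_M(x)=\min\bigl(1,M^{-1}\log_+(1/|x|)\bigr)$ on $\R^l$. If $sp=l$, then
$$
\|\zeta_M\|^p_{W^{s,p}(\R^l)}\le CM^{1-p}.
$$
\end{itemize}
To check (F4), note that $\|\zeta_M\|_{L^p}\le C/M$, and write $\zeta_M(x)=g(\log|x|)$. In polar coordinates,
$$
[\zeta_M]^p=\int_\R\int_\R|g(a+\tau)-g(a)|^pJ(\tau)\,dad\tau,\qquad
J(\tau)=\iint_{(\mathbb S^{l-1})^2}\frac{d\theta d\theta'}{(4\sinh^2\frac\tau2+|\theta-\theta'|^2)^l}.
$$
The integral in $a$ is at most $|\tau|^p\|g'\|^p_{L^p}=|\tau|^pM^{1-p}$. The function $J$ is $O(|\tau|^{-l-1})$ near zero and decays exponentially. Since $p>l$, the claim follows.

We call a map \emph{tame} if it is a pointwise limit of diffeomorphisms with uniformly bounded Lipschitz constants. Such convergence is locally uniform. The following maps are tame.
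\begin{itemize}
\item[(T1)] The flow, at a fixed time, of a bounded Lipschitz vector field. To see this, mollify the field and use Gronwall's inequality.
\item[(T2)] A map that replaces one coordinate $x_i$ by a Lipschitz function $w(x)$ which is nondecreasing in $x_i$. Here one mollifies $w$ and adds a small positive multiple of $x_i$.
\item[(T3)] A map that is the identity outside $B(a,r)$ and sends $a+rz$ to $a+r\gamma(|z|)z/|z|$ for $|z|\le1$, where $\gamma$ is a Lipschitz nondecreasing map of $[0,1]$ onto itself. Here one approximates $\gamma$ by smooth $\gamma_j$ with $0<\gamma_j'\le C$ that equal the identity near $0$ and $1$.
\end{itemize}

\subsection{Proof of Theorem~\ref{Thm:plus}}

\begin{proof}
We may take $K=[0,1]^n$. Let $\eps$ run through the numbers $1/j$. Choose a rotated and translated copy $\cL$ of $\Z^n$ such that no two of its points lie on a vertical line, and no point of any $\eps\cL$ lies on $\partial K$.

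\medskip
\noindent\textbf{Step 1. Positive Jacobian outside small holes.} The torus $\R^n/\Z^n$ with one point removed admits a smooth immersion into $\R^n$ \cite{Hirsch,Ferry}. It is connected, so we may assume that the Jacobian is positive. Cutting the immersion off near the puncture, we obtain a smooth periodic map $\phi\colon\R^n\to\R^n$ with $\det\nabla\phi\ge c>0$ on $\{\dist(\cdot,\cL)\ge1/8\}$. For a large $\lambda$, depending only on $\phi$ and $\|\nabla v\|_{L^\infty}$, the map
$$
F_\eps(y)=v(y)+\lambda\eps\,\phi(y/\eps)
$$
has positive Jacobian on $U_\eps=\{\dist(\cdot,\eps\cL)>\eps/8\}$. The maps $F_\eps$ are uniformly Lipschitz and tend to $v$. By Lemma~\ref{Lem:comp}, it suffices to find smooth maps $g_\eps\colon K\to U_\eps$ with positive Jacobian such that $g_\eps\to\id$ in $W^{s,p}(K)$. The maps $F_\eps\circ g_\eps$ then approximate $v$.

\medskip
\noindent\textbf{Step 2. Opening the holes.} Let $\nu(y)=y/|y|$. Fix a smooth function $\beta$ with $\beta'>0$, such that $\beta(r)=\frac18+\frac r2$ for $r\le\frac18$ and $\beta(r)=r$ for $r\ge\frac14$. Define
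$$
c_\eps(z+y)=z+\eps\beta(|y|/\eps)\nu(y)\qquad\text{for }z\in\eps\cL,\ 0<|y|<\eps/2,
$$
and $c_\eps=\id$ outside these balls. Then $c_\eps$ maps $\R^n\setminus\eps\cL$ smoothly into $U_\eps$, with positive Jacobian. Since $sp<n$, (F3) with $d=\dist(\cdot,\eps\cL)$ and $A=C\eps$ gives
\begin{equation}
\label{4.1}
\|c_\eps-\id\|_{W^{s,p}(K)}\le C\eps^{1-s}.
\end{equation}

\medskip
\noindent\textbf{Step 3. Avoiding the centers.} Let $q>n-1$ and $\sigma=(n-1)/q$. We claim that for fixed $\eps$ and every small $\eta>0$ there is a diffeomorphism $G$ with $G(K)\cap\eps\cL=\emptyset$ and
\begin{equation}
\label{4.2}
\|c_\eps\circ G-c_\eps\|_{L^q(K)}\le3\eta,\qquad[c_\eps\circ G-c_\eps]^q_{W^{\sigma,q}(K)}\le C(n,q)\,\eps^{q-n}.
\end{equation}
In this step all seminorms are those of $W^{\sigma,q}$. Let $Z=\eps\cL\cap K$, which has at most $C\eps^{-n}$ points. Take $4\eta$ smaller than $\eps/8$, than $\dist(Z,\partial K)$, and than the distances between the points $z'$, $z\in Z$.

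We first push a thin spike from the bottom of $K$ up to each point $z-\eta e_n$. Put
$$
G_0(x)=(x',w_0(x)),\qquad w_0(x)=\max\Bigl\{x_n,\ \sum_{z\in Z}(z_n-\eta)\,\zeta_M\bigl(M(x'-z')\bigr)\Bigr\},\qquad M>1/\eta.
$$
By (F2), (F4) and Lemma~\ref{Lem:comp}, $G_0\to\id$ in $W^{\sigma,q}(K)$ as $M\to\infty$. If $x\in K$ and $G_0(x)\ne x$, then both points lie in $K\setminus\bigcup_zB(z,\eta)$. On this set $c_\eps$ agrees with a globally Lipschitz map $\tilde c$. Thus $c_\eps\circ G_0-c_\eps=\tilde c\circ G_0-\tilde c$, and by Lemma~\ref{Lem:comp} we can fix $M$ such that
\begin{equation}
\label{4.3}
\|c_\eps\circ G_0-c_\eps\|_{W^{\sigma,q}(K)}\le\eta.
\end{equation}

Next we push each spike past $z$, using a paraboloid with focus $z$. For $\kappa>0$ put
$$
P_\kappa(y')=\frac{\kappa^2-|y'|^2}{2\kappa},\qquad
G_\kappa(x)=\Bigl(x',\ \max\bigl\{w_0(x),\ \max_{z\in Z}\bigl(z_n+P_\kappa(x'-z')\bigr)\bigr\}\Bigr).
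$$
This is a map of type (T2). On the line $x'=z'$ its last coordinate is at least $z_n+\kappa/2$. Hence $G_\kappa(K)\subset K\setminus Z$ for small $\kappa$. Moreover, for small $\kappa$ the paraboloid at $z$ is active only where $\zeta_M(M(x'-z'))=1$. There, in coordinates $y=x-z$ centered at $z$, the maps $G_0$ and $G_\kappa$ become
$$
A(y)=(y',\max\{y_n,-\eta\}),\qquad A_\kappa(y)=(y',\max\{y_n,-\eta,P_\kappa(y')\}).
$$
Wherever $A_\kappa\ne A$, both values lie in $B(0,2\eta)$. On that ball $c_\eps(z+y)=z+\frac12y+\frac\eps8\nu(y)$. Therefore
\begin{equation}
\label{4.4}
c_\eps\circ G_\kappa-c_\eps\circ G_0=\sum_{z\in Z}f_\kappa(\cdot-z),\qquad
f_\kappa=\tfrac12(A_\kappa-A)+\tfrac\eps8(\nu\circ A_\kappa-\nu\circ A).
\end{equation}
The summands are bounded. Their supports are disjoint, and have measure tending to zero as $\kappa\to0$.

We estimate $[f_\kappa]$ on the cube $[-1,1]^n$. The function $\max\{-\eta,P_\kappa\}+\eta$ is $\eta+\kappa/2$ times a dilate of $(1-|y'|^2)_+$, and it tends to zero in $L^q$. By (F2) and Lemma~\ref{Lem:comp},
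\begin{equation}
\label{4.5}
\limsup_{\kappa\to0}\,[A_\kappa-A]\le C\eta.
\end{equation}
For the other term, observe that
$$
N_\kappa(y'):=\nu(y',P_\kappa(y'))=N_1(y'/\kappa),\qquad N_1(y')=\frac{(2y',1-|y'|^2)}{1+|y'|^2}.
$$
Thus $N_\kappa$ is an inverse stereographic projection, and $N_\kappa\to-e_n$ almost everywhere. The measure $|x'-y'|^{-2(n-1)}dx'dy'$ is M\"obius invariant, so
$$
[N_\kappa]^q_{W^{\sigma,q}(\R^{n-1})}=\iint_{(\mathbb S^{n-1})^2}|a-b|^{q-2(n-1)}\,dadb<\infty.
$$
For $a,b\in\mathbb S^{n-1}$ on a common closed meridian from $e_n$ to $-e_n$, let $\Theta(a,b)$ be the one closer to $e_n$. The map $\Theta$ is Lipschitz. To see this, it suffices to consider $\Theta(a,b)=a$ and $\Theta(\bar a,\bar b)=\bar b$. Comparing polar angles gives $d(a,b)\le d(a,\bar a)+d(b,\bar b)$ for the geodesic distance, so $d(a,\bar b)\le d(a,\bar a)+2d(b,\bar b)$. Almost everywhere we have
$$
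\nu\circ A_\kappa=\Theta(\nu\circ A,N_\kappa),\qquad\nu\circ A=\Theta(\nu\circ A,-e_n).
$$
The map $\nu\circ A$ equals $\nu$ near the origin and is Lipschitz away from it. It belongs to $W^{\sigma,q}$ by (F3), since $\sigma q<n$. Lemma~\ref{Lem:comp} and (F2) now give
\begin{equation}
\label{4.6}
\limsup_{\kappa\to0}\,[\nu\circ A_\kappa-\nu\circ A]\le C(n,q),
\end{equation}
with a constant independent of $\eta$.

By (F1) and \eqref{4.4}--\eqref{4.6}, for small $\kappa$ we have
$$
\|c_\eps\circ G_\kappa-c_\eps\circ G_0\|_{L^q(K)}\le\eta,\qquad[c_\eps\circ G_\kappa-c_\eps\circ G_0]^q\le C\eps^{-n}(\eta+\eps)^q\le C\eps^{q-n}.
$$
Finally, $G_\kappa$ is tame, and $c_\eps$ is Lipschitz near the compact set $G_\kappa(K)$, which misses $\eps\cL$. By Lemma~\ref{Lem:comp} and \eqref{4.3}, a suitable diffeomorphism $G$ approximating $G_\kappa$ satisfies the claim.

\medskip
\noindent\textbf{Step 4. Conclusion.} We take $g_\eps=c_\eps\circ G$. If $sp=n-1$ and $p>n$, use \eqref{4.2} with $q=p$. Together with \eqref{4.1} it gives $g_\eps\to\id$.

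If $sp<n-1$, choose $\sigma\in(s,1)$ with $q=(n-1)/\sigma\ge p$. Then $W^{\sigma,q}(K)$ embeds compactly in $W^{s,p}(K)$. For fixed $\eps$, \eqref{4.2} shows that $c_\eps\circ G\to c_\eps$ in $W^{s,p}(K)$ as $\eta\to0$. We conclude again by \eqref{4.1}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:inj}}

\begin{proof}
Put $k=\lfloor n/2\rfloor$. There are four cases:
\begin{center}
\begin{tabular}{ll}
(a) $sp<k$; & (b) $sp=k$ and $n=2k+1$;\\
(c) $sp=k$ and $n=2k\ge4$;\qquad\qquad & (d) $sp=1$, $n=2$ and $p>2$.
\end{tabular}
\end{center}
In (b)--(d) we have $p>k$. In particular $p>2$ in (c). Set $l=k-1$ in case (a) and $l=k$ otherwise, so that always $sp<l+1$.

Let $\cD(K)$ be the closure of the diffeomorphisms in $W^{s,p}(K,\R^n)$. By Lemma~\ref{Lem:comp}, if $u\in\cD(K)$ and $T$ is tame, then $T\circ u\in\cD(K)$.

\medskip
\noindent\textbf{Step 1. Retraction onto an $l$-dimensional complex.} Take the barycentric subdivision of the cubical grid of side $\eps\le1$. Call a vertex \emph{low} if it is the center of a face of the grid of dimension at most $l$, and \emph{high} otherwise. Every $n$-simplex has exactly $l+1$ low vertices, which span its low face. We displace the vertices by at most $c(n)\eps$, in a generic way specified below. For small $c(n)$ this gives a triangulation with uniformly nondegenerate simplices. Fix a finite family of $n$-simplices that covers $K$ for all such displacements, and let $X$ be the union of their low faces.

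Let $\lambda_a$ be the piecewise affine hat function of the vertex $a$, and let $\mu=\sum_{a\text{ low}}\lambda_a$. Define
$$
g_\tau=\frac{\sum_{a\text{ low}}\lambda_a\,a+\tau\sum_{a\text{ high}}\lambda_a\,a}{\mu+\tau(1-\mu)}\quad(0<\tau\le1),
\qquad\Pi=\frac1\mu\sum_{a\text{ low}}\lambda_a\,a.
$$
The map $g_\tau$ preserves every simplex. Differentiation shows that it is the flow at time $\log(1/\tau)$ of the bounded Lipschitz field $\sum_{a\text{ low}}\lambda_a(x)(a-x)$. Hence it is tame. Also $|g_\tau-\id|\le C\eps$ and $|\nabla g_\tau|\le C/\mu$, and $g_\tau\to\Pi$ on $\{\mu>0\}$ as $\tau\to0$.

On each $n$-simplex the values of $\mu$ have a density proportional to $\mu^l(1-\mu)^{n-l-1}$. As $sp<l+1$, we get $\int_K\mu^{-sp}\le C$, independently of $\eps$. Apply (F3) to $g_\tau-\id$ with $d=c\eps\mu$ and $A=C\eps$. The pointwise bound in (F3) gives $g_\tau\to\Pi$ in $W^{s,p}(K)$ by dominated convergence. Thus $\Pi$ maps almost all of $K$ into $X$, and
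\begin{equation}
\label{4.7}
\Pi\in\cD(K),\qquad\|\Pi-\id\|_{W^{s,p}(K)}\le C\eps^{1-s},\qquad|\Pi(x)-\Pi(y)|\le C\frac{|x-y|}{\mu(x)}.
\end{equation}

\medskip
\noindent\textbf{Step 2. Functions on the complex.} We record four properties of $X$. The constants may now depend on $X$.

\smallskip
\emph{(i) General position.} Let $A\colon X\to\R^N$, $N\ge l$, be affine on each simplex. For almost every choice of its values at the vertices, the following holds. The map $A$ is injective on each simplex. The images of two distinct open simplices of dimensions $l_1,l_2$ meet in a convex set of dimension at most $l_1+l_2-N$. The images of three distinct open $l$-simplices meet in a convex set of dimension at most $3l-2N$. Negative dimension means that the set is empty.

Indeed, distinct points of $X$ have distinct vectors $(\lambda_a)_a$. For three points in distinct open $l$-simplices these vectors are not collinear, since otherwise the middle one would have more than $l+1$ nonzero entries. Hence $A(x)-A(y)$, respectively the pair $(A(x)-A(y),A(x)-A(z))$, is a surjective linear function of the vertex values. The assertion follows from the parametric transversality theorem.

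\smallskip
\emph{(ii) Factorization.} Let $A$ be as in (i), and let $f\colon X\to\R$ be Lipschitz and constant on the fibers of $A$. Then $f=h\circ A$ for a Lipschitz function $h$ on $\R^N$. Indeed, $h$ is well defined on the finite polyhedron $A(X)$, and it is Lipschitz on the image of each closed simplex. On each component of a finite polyhedron the path metric is equivalent to the Euclidean one. So $h$ is Lipschitz on $A(X)$, and it extends to $\R^N$.

\smallskip
\emph{(iii) Composition with $\Pi$.} In cases (b)--(d) we have
\begin{equation}
\label{4.8}
\|f\circ\Pi\|^p_{W^{s,p}(K)}\le C\|f\|_X^p,\qquad
\|f\|_X^p:=\int_X|f|^p\,da+\int_X\int_X\frac{|f(a)-f(b)|^p}{|a-b|^{2k}}\,dadb,
\end{equation}
where the integrals on $X$ are taken with respect to $\cH^k$.

To prove this, write a point of an $n$-simplex as $y=\mu b+(1-\mu)b'$, where $b=\Pi(y)$ and $b'$ lies in the face opposite to the low one. The closure $F_b$ of the fiber over $b$ in this simplex is an $(n-k)$-simplex, and
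\begin{equation}
\label{4.9}
dy\le C\mu(y)^k\,d\cH^{n-k}|_{F_b}(y)\,db.
\end{equation}
Fix $x$, and put $a=\Pi(x)$. By \eqref{4.7}, every $y\in F_b$ satisfies $|x-y|\ge r_0:=c\mu(x)|a-b|$. Also $\mu(y)\le\mu(x)+C|x-y|$. Summing over dyadic annuli about $x$, and using that $X$ is bounded, we find
$$
\int_{F_b}\frac{\mu(y)^k}{|x-y|^{n+k}}\,d\cH^{n-k}(y)\le C\bigl(\mu(x)^kr_0^{-2k}+r_0^{-k}\bigr)\le\frac C{\mu(x)^k|a-b|^{2k}}.
$$
Multiply by $|f(a)-f(b)|^p$ and integrate in $b$ and in $x$. By \eqref{4.9} for the variable $x$, the factor $\mu(x)^{-k}$ cancels. This bounds the seminorm in \eqref{4.8}. The $L^p$ bound follows directly from \eqref{4.9}.

\smallskip
\emph{(iv) Removal of points.} In cases (b)--(d), every Lipschitz function $f$ on $X$ is a $\|\cdot\|_X$-limit of Lipschitz functions that vanish near a given finite set.

Indeed, let $\chi_r$ be a $1/r$-Lipschitz cutoff that equals $1$ within distance $r$ of the set and $0$ beyond distance $2r$. Its support has measure at most $Cr^k$. Since $p>k$, we have $\int_X\min(1,|a-b|/r)^p|a-b|^{-2k}\,db\le Cr^{-k}$. Hence $\|f\chi_r\|_X\le C$, while $f\chi_r\to0$ in $L^p(X)$. As $p>1$, the space with norm $\|\cdot\|_X$ is reflexive. By Mazur's lemma, convex combinations of the $f\chi_r$ tend to zero in norm. We subtract these from $f$.

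\medskip
\noindent\textbf{Step 3. Changing one coordinate.} We claim that for every cube $K$ and every Lipschitz function $w\colon\R^n\to\R$,
\begin{equation}
\label{4.10}
(\pi,w)\in\cD(K),\qquad\text{where }\pi(x)=x'.
\end{equation}
Note that $(\pi,h\circ\pi)$ is of type (T2) for every Lipschitz function $h$ on $\R^{n-1}$.

In cases (a)--(c) we displace the vertices so that $\pi|_X$ satisfies (i) with $N=n-1$. It suffices to show that $(\pi,w)\circ\Pi\in\cD(K)$. The claim then follows as $\eps\to0$, by \eqref{4.7} and Lemma~\ref{Lem:comp}.

\smallskip
\emph{Cases (a) and (b).} In case (a) we have $2l<n-1$, so $\pi$ is injective on $X$. By (ii), $w=h\circ\pi$ on $X$, and we are done. In case (b), $\pi|_X$ has finitely many multiple points. By (iii) and (iv) we may assume that $w$ vanishes at them, and then (ii) applies again.

\smallskip
\emph{Case (c).} Here $2l-N=1$ and $3l-2N=2-k\le0$. By (i), there is a finite set $Z\subset\R^{n-1}$, and there are finitely many disjoint open segments in $\R^{n-1}\setminus Z$ with endpoints in $Z$, with the following properties. Over each segment, $X$ consists of exactly two segments, which lie in distinct open $k$-simplices. Over every other point outside $Z$ there is at most one point of $X$. By (iii) and (iv) we may assume that $w$ vanishes near $X\cap\pi^{-1}(Z)$.

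Consider one of the segments. Parametrize its two lifts affinely by $a^0(t)$ and $a^1(t)$, $0<t<1$, with $\pi\circ a^0=\pi\circ a^1$. The mismatch
$$
D(t)=w(a^1(t))-w(a^0(t))
$$
is Lipschitz and is supported in some interval $[2t_0,1-2t_0]$, $t_0>0$. We remove it by modifying $w$ on the two lifts alternately. Let $\delta>0$ be small. For each integer $i$ with $i\delta\in[t_0,1-t_0]$, let $\iota\in\{0,1\}$ be its parity, and put
$$
a_i=a^\iota(i\delta),\qquad r_i=\delta|\dot a^\iota|,\qquad B_i=B(a_i,r_i),\qquad\theta_i(y)=\bigl(1-|y-a_i|/r_i\bigr)_+.
$$
For $y\in B_i$ let $D_i(y)=D(t)$, where $a^\iota(t)$ is the orthogonal projection of $y$ onto the lift. We do this for all the segments, which gives $O(1/\delta)$ balls. For small $\delta$ these open balls are disjoint. Each meets $X$ in a flat $k$-disc, whose distance from the other simplices is bounded below independently of $\delta$. The only multiple points of $\pi|_X$ in this disc are those on its own lift. Set
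$$
H=w+\sum_i(-1)^i\theta_iD_i,
$$
where the sum runs over all the balls. The functions $\theta_i(a^\iota(t))=(1-|t/\delta-i|)_+$ add up to $1$ on the support of $D$. Hence
$$
H(a^1(t))-H(a^0(t))=D(t)\Bigl(1-\sum_i(1-|t/\delta-i|)_+\Bigr)=0.
$$
Also $H=0$ over $Z$. By (ii), $H=h\circ\pi$ on $X$ for a Lipschitz function $h$.

The peaks $\theta_i$ have too much energy, so we reparametrize them. Let $\Gamma$ be the identity outside the balls, and let
$$
\Gamma(a_i+r_iz)=a_i+r_i\bigl(1-\zeta_M(z)\bigr)\frac z{|z|}\qquad\text{for }|z|\le1.
$$
Then $\Gamma$ is a composition of maps of type (T3), and $\Gamma(X)=X$. Consequently
$$
(\pi,H)\circ\Gamma\circ\Pi=(\pi,h\circ\pi)\circ\Gamma\circ\Pi\in\cD(K).
$$
The difference $(\pi,H)\circ\Gamma-(\pi,w)$ vanishes on $X$ outside the balls. At $y=a_i+r_iz\in X\cap B_i$ we have $\theta_i(\Gamma(y))=\zeta_M(z)$, so the difference equals $(-1)^iD(i\delta)\zeta_M(z)e_n+f_i(z)$, where
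$$
f_i(z)=(\pi,w)(\Gamma(y))-(\pi,w)(y)+(-1)^i\zeta_M(z)\bigl(D_i(\Gamma(y))-D(i\delta)\bigr)e_n.
$$
The map $f_i$ vanishes for $|z|=1$, and we extend it by zero to $\R^k$. Both $|\nabla\zeta_M|$ and $(1-\zeta_M)/|z|$ are at most $2/(|z|+e^{-M})$. Therefore
$$
|f_i|\le C\delta,\qquad|\nabla_zf_i|\le\frac{C\delta}{|z|+e^{-M}},
$$
and (F3) gives $[f_i]^p_{W^{s,p}(\R^k)}\le C\delta^pM$. The $L^p$ norm on the disc, and the interaction of the disc with the other simplices, contribute at most $C\delta^k$ to $\|\cdot\|_X^p$. By (F1), (F4) and dilation invariance,
$$
\|(\pi,H)\circ\Gamma-(\pi,w)\|_X^p\le\frac C\delta\bigl(M^{1-p}+\delta^pM+\delta^k\bigr).
$$
For $M=1/\delta$ the right side is at most $C(\delta^{p-2}+\delta^{k-1})$, which tends to zero. By \eqref{4.8}, $(\pi,w)\circ\Pi\in\cD(K)$.

\smallskip
\emph{Case (d).} In the plane we use the same zigzag directly on $K$. After an increasing affine change of the second coordinate of the target, and a truncation outside $K$, we may assume that $0\le w\le1$. Put
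$$
\zeta^i(x)=\zeta_M\bigl(2(x_1-i\delta)/\delta\bigr),\qquad\zeta=\sum_{i\in\Z}\zeta^i,\qquad V=(1-\zeta)w_\delta+\sum_{i\text{ odd}}\zeta^i,
$$
where $w_\delta(x)=w(i\delta,x_2)$ for $i\delta\le x_1<(i+1)\delta$. The function $V$ is Lipschitz, because $\zeta=1$ near the jumps of $w_\delta$. As $x_1$ runs through $[i\delta,(i+1)\delta]$, $V$ moves monotonically from $0$ to $1$ if $i$ is even, and from $1$ to $0$ if $i$ is odd. The function $h(x_1)=\dist(x_1,2\delta\Z)/\delta$ does the same, affinely.

For such $x_1$ define $\gamma(x)\in[i\delta,(i+1)\delta]$ by $h(\gamma(x))=V(x)$. Then $\gamma$ is Lipschitz and nondecreasing in $x_1$. The map $(\gamma,V)$ is obtained by applying first $x\mapsto(\gamma(x),x_2)$ and then $x\mapsto(x_1,h(x_1))$. Both are of type (T2), so $(\gamma,V)\in\cD(K)$. We have
$$
(\gamma,V)-(x_1,w)=\bigl(\gamma-x_1,\ (1-\zeta)(w_\delta-w)\bigr)+\Bigl(0,\ \sum_{i\text{ odd}}\zeta^i-w\zeta\Bigr).
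$$
The first term satisfies the hypotheses of (F3) with $A=C\delta$ and $d=\dist(x_1,\delta\Z)+\delta e^{-M}$, and $\int_Kd^{-1}\le CM/\delta$. For the second term we use (F1), (F2), (F4), and the boundedness of multiplication by $w$ on $W^{s,p}(K)$. This gives
$$
\|(\gamma,V)-(x_1,w)\|^p_{W^{s,p}(K)}\le C\bigl(\delta^{p-1}M+\delta^{-1}M^{1-p}\bigr).
$$
For $M=1/\delta$ this is $O(\delta^{p-2})$. Thus \eqref{4.10} holds in all cases.

\medskip
\noindent\textbf{Step 4. Changing all coordinates.} Let $F$ be a Lipschitz map that changes only one coordinate. By \eqref{4.10} and a permutation of the coordinates, $F\in\cD(K')$ for every cube $K'$. If $g$ is a diffeomorphism, we take $K'\supset g(K)$ and change variables to get $F\circ g\in\cD(K)$. Lemma~\ref{Lem:comp} then gives
\begin{equation}
\label{4.11}
F\circ u\in\cD(K)\qquad\text{for all }u\in\cD(K).
\end{equation}

Let $v^\eps$ be affine on the simplices of the triangulation, with vertex values within $\eps$ of those of $v$. These maps are uniformly Lipschitz and converge to $v$. For $0\le i\le n$ put
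$$
A^i(x)=\bigl(v^\eps_1(x),\dots,v^\eps_i(x),x_{i+1},\dots,x_n\bigr).
$$
Choose the displacements of the vertices and the vertex values of $v^\eps$ so that every $A^i|_X$ satisfies (i) with $N=n$. Since $2l\le n$, each $A^i|_X$ has finitely many multiple points, and it has none in case (a).

We show by induction that $A^i\circ\Pi\in\cD(K)$. For $i=0$ this is \eqref{4.7}. Suppose it holds for some $i<n$. By (ii), together with (iii) and (iv) in cases (b)--(d), there are Lipschitz functions $h_j$ on $\R^n$ such that
$$
h_j\circ A^i\circ\Pi\longrightarrow v^\eps_{i+1}\circ\Pi\qquad\text{in }W^{s,p}(K).
$$
Apply \eqref{4.11} with $u=A^i\circ\Pi$ and with the map $F$ that replaces the coordinate $x_{i+1}$ by $h_j(x)$. Letting $j\to\infty$ gives $A^{i+1}\circ\Pi\in\cD(K)$.

Hence $v^\eps\circ\Pi\in\cD(K)$. As $\eps\to0$, these maps converge to $v$ by \eqref{4.7} and Lemma~\ref{Lem:comp}. Therefore $v\in\cD(K)$.
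\end{proof}

\begin{remark}
\label{Rem:sharp}
The threshold $m$ in Theorem~\ref{Thm:uniform} cannot be lowered, even if $R$ is allowed to range over $\Orth(n)$. Let $\Omega=(-1,1)^n$, and consider the fold $u(x)=(x',|x_n|)$. If $(s,p)$ is not rigid, then $u\in W^{s,p}_*(\Omega)$ by the density theorems. We have $|\omega(u)|\le|x-y|$, and $\omega(u)=0$ unless $x_ny_n<0$. So the integral on the right of \eqref{2.2} is at most $C\int_0^{2\sqrt n}\rho(t)t^{n+p}\,dt$. For every matrix $R$, the left side is at least $c\int_0^{1/2}\rho(t)t^{n+p-1}\,dt$.

For the kernel $t^{-n-sp}\chi_{(0,\delta)}(t)$ with $\delta\le\frac12$, the best constant on $W^{s,p}_*(\Omega)$ is therefore at least $c/\delta$. For the kernel $t^{-n-sp}$ it is at least $c/(1-s)$. If $p\le m$, no pair $(s,p)$ is rigid. Together with Theorem~\ref{Thm:uniform}, this shows that the best constant in \eqref{1.2} on $W^{s,p}_*(\Omega)$ stays bounded as $s\to1$ if and only if $p>m$.
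\end{remark}

\end{document}
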